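\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Classification of solitary waves with logarithmic distance]{Classification of multi-solitary waves with logarithmic distance for the nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
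\[
\partial_{tt}u-\Delta u+u-|u|^{p-1}u=0,\quad (t,x)\in\R\times\R^d,
\]
in every dimension $d\ge1$ and for every energy subcritical power $p>1$. We find all the solutions that converge, as $t\to+\infty$, to a sum of two diverging ground states with vanishing velocities. The two waves have the same sign, their distance is $2\log t-\frac{d-1}2\log\log t+c+o(1)$, and up to symmetries these solutions form a single two-parameter family. Aryan had constructed one such solution for $d\le5$ and $p>2$. More generally, for any $N$ we parametrize all such solutions with $N$ waves of the same sign by $N$ arbitrary well separated initial positions and $N$ real numbers. No rate of convergence is assumed. The signs are always equal if $d=1$, but need not be equal if $d\ge2$ and $N\ge8$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem Setup}
This paper concerns real-valued solutions of the focusing nonlinear Klein-Gordon equation
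\begin{equation}\label{nlkg}
\partial_{tt}u-\Delta u+u-f(u)=0,\quad f(u)=|u|^{p-1}u,\quad (t,x)\in\R\times\R^d,
\end{equation}
in the whole energy subcritical range
\begin{equation}\label{range}
1<p<\infty\ \text{ if } d=1,2,\qquad 1<p<\frac{d+2}{d-2}\ \text{ if } d\ge3 .
\end{equation}
Write $\vec u=(u,\partial_tu)$ and $F(u)=|u|^{p+1}/(p+1)$. Solutions are continuous in time with values in $E=H^1\times L^2$, and they conserve the energy
\[
H[\vec u]=\tfrac12\|\vec u\|_E^2-\int F(u).
\]
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$.

Let $N\ge2$. We call a solution defined for all large $t$ an \emph{$N$-cluster} with signs $\iota_1,\dots,\iota_N\in\{\pm1\}$ if, for some continuous functions $y_k$ and as $t\to+\infty$,
\[
\Big\|u(t)-\sum_{k=1}^N\iota_kQ(\cdot-y_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}\to0,\qquad
\min_{j\ne k}|y_j(t)-y_k(t)|\to\infty .
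\]
The cluster is \emph{positive} if all the signs are $+1$. Solutions that agree for large $t$ are identified. For $d\le5$ and $p>2$, Aryan \cite{Ar} constructed a positive $2$-cluster with $|y_1-y_2|\sim2\log t$. We remove the restrictions on $d$ and $p$ and determine all $2$-clusters, as well as all positive $N$-clusters.

\subsection{Statement of the Main Results}
Let $-\nu^2$, $\nu>0$, be the negative eigenvalue of $\cL=-\Delta+1-f'(Q)$, and $Y$ the corresponding positive eigenfunction with $\|Y\|_{L^2}=1$. Set
\[
\kappa=\lim_{|x|\to\infty}|x|^{\frac{d-1}2}e^{|x|}Q(x),\qquad c_1=\|\partial_{x_1}Q\|_{L^2}^2,\qquad g_0=\frac1{c_1}\int Q^pe^{x_1}.
\]

\begin{theorem}\label{th:two}
Assume \eqref{range}. There exist positive $2$-clusters $u_A$, $A\in\R^2$, and points $z_1(t)=-z_2(t)=\frac12r(t)\mathbf e_1$ with the following properties.
\begin{enumerate}
\item As $t\to+\infty$,
\begin{gather}
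\Big\|u_A(t)-\sum_{k=1,2}Q(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu_A(t)\|_{L^2}=O(t^{-1}),\notag\\
r(t)=2\log t-\frac{d-1}2\log(2\log t)+\log(\kappa g_0)+O\Big(\frac{\log\log t}{\log t}\Big).\label{rlaw}
\end{gather}
\item The solutions $u_A$ are distinct, and more precisely
\[
\Big\|u_A(t)-u_0(t)-e^{-\nu t}\sum_{k=1,2}A_kY(\cdot-z_k(t))\Big\|_{L^2}=o(e^{-\nu t}).
\]
\item Every $2$-cluster equals $\pm u_A(t-t_0,\mathrm O(x-x_0))$ for some $A\in\R^2$, $t_0\in\R$, $x_0\in\R^d$ and some orthogonal matrix $\mathrm O$.
\end{enumerate}
\end{theorem}

To state the result for $N$ waves, define for $z=(z_1,\dots,z_N)\in\R^{Nd}$
\[
U(z)=\sum_{j<k}\omega(|z_j-z_k|),\qquad \omega(|y|)=\frac1{c_1}\int Q^p(x)Q(x-y)\,dx .
\]

\begin{theorem}\label{th:N}
Assume \eqref{range} and let $N\ge2$. There exist $L,C>0$ such that to each $z^0\in\R^{Nd}$ with $\min_{j\ne k}|z^0_j-z^0_k|\ge L$ one can attach a smooth curve $z:[0,\infty)\to\R^{Nd}$ with $z(0)=z^0$, and positive $N$-clusters $u_{z^0,A}$, $A\in\R^N$, with the following properties.
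\begin{enumerate}
\item The solution $u_{z^0,0}$ is defined on $[0,\infty)$. With $T=U(z^0)^{-1/2}$, for all $t\ge0$,
\begin{gather*}
\Big\|u_{z^0,0}(t)-\sum_kQ(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu_{z^0,0}(t)\|_{L^2}\le\frac C{t+T},\\
C^{-1}\le(t+T)^2\,U(z(t))\le C.
\end{gather*}
In particular $\min_{j\ne k}|z_j(t)-z_k(t)|=2\log t-\frac{d-1}2\log\log t+O(1)$ as $t\to+\infty$.
\item As $t\to+\infty$,
\[
\Big\|u_{z^0,A}(t)-u_{z^0,0}(t)-e^{-\nu t}\sum_kA_kY(\cdot-z_k(t))\Big\|_{L^2}=o(e^{-\nu t}).
\]
\item For every positive $N$-cluster $u$ and every large enough $t_0$, there is a pair $(z^0,A)$, unique up to a permutation of the indices, such that $u(t_0+\cdot)=u_{z^0,A}$.
\end{enumerate}
\end{theorem}

The last theorem shows that this lists all clusters, up to sign, in dimension one, and that positivity cannot be omitted in general.

\begin{theorem}\label{th:sign}
Assume \eqref{range}.
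\begin{enumerate}
\item If $N=2$ or $d=1$, the signs of any $N$-cluster are equal.
\item If $d\ge2$ and $N\ge8$, there is an $N$-cluster with signs $(1,\dots,1,-1)$.
\end{enumerate}
\end{theorem}

We do not classify the clusters that contain both signs, and we do not decide whether they exist for $d\ge2$ and $3\le N\le7$.

\begin{remark}
Multi-solitary waves of \eqref{nlkg} with distinct velocities were constructed by C\^ote and Mu\~noz \cite{CMu} and by C\^ote and Martel \cite{CMa}. Following the work of Combet \cite{Co} on the generalized Korteweg-de Vries equation (gKdV), Friederich \cite{Fr} obtained $N$-parameter families of such solutions for $p>2$ and classified those that converge at a polynomial rate. Chen and Jendrej \cite{CJ} obtained a classification for the cubic equation in dimension three. In all these works the interactions decay exponentially in time.

The construction of \cite{Ar} follows those of Nguyen for the Schr\"odinger and gKdV equations, see \cite{Ng}. Jendrej \cite{Je} showed that the logarithmic law is forced for unstable gKdV two-solitons. The closest uniqueness results concern kinks in dimension one, where the nonlinearity is smooth and there is no exponential instability. Jendrej, Kowalczyk and Lawrie \cite{JKL} treated kink-antikink pairs. Jendrej and Lawrie \cite{JL} constructed kink clusters from any well separated positions, and proved uniqueness for positions close to the asymptotic configuration; Theorem \ref{th:N} is modeled on their results. For the damped Klein-Gordon equation, two-solitary waves were classified in \cite{CMYZ} when $p>2$.
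\end{remark}

\begin{remark}
Several tools are borrowed. Approximate solutions of arbitrary order driven by a finite-dimensional system appear in \cite{KMR}. Corrections by localized momenta are used in \cite{Ng,Ar,Je,JKL,JL}. Backward integration with a topological argument and compactness is the scheme of \cite{CMM,CMu,Ar}. The function $\sum|z_j-z_k|$ in Section \ref{s:ode} is the particle version of the interaction Morawetz weight.

There are two new difficulties. First, for $p$ close to $1$, the function $f'$ is H\"older continuous with a very small exponent, so that differences of solutions can be estimated only very close to a known profile. We show that every positive cluster is that close to a profile, which we build by expanding $f$ around the positive function $\sum_kQ(\cdot-z_k)$. Second, for $d\ge2$ and $N\ge3$ we have no explicit asymptotic trajectory to linearize around. Instead we use the fact that $\nabla U$ is monotone up to an error that Hardy's inequality absorbs.
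\end{remark}

\subsection{Notation}
The $L^2$ inner product is $\ip\cdot\cdot$. We set $\Omega(\vec g,\vec h)=\ip{g_1}{h_2}-\ip{g_2}{h_1}$ and
\[
Z=H^{1/2}\times H^{-1/2},\qquad H_0=H[(Q,0)],\qquad s=\min(1,p-1),\qquad\sigma=s/2 .
\]
For positions and velocities $\xi=(z,\ell)\in\R^{Nd}\times\R^{Nd}$, let
\begin{gather*}
Q_k=Q(\cdot-z_k),\quad Y_k=Y(\cdot-z_k),\quad \vec Y_k^\pm=(Y_k,\pm\nu Y_k),\\
R=\sum_k\iota_kQ_k,\quad S=\sum_kQ_k,\quad G=f(R)-\sum_k\iota_kQ_k^p,\\
U_\iota=\sum_{j<k}\iota_j\iota_k\,\omega(|z_j-z_k|),\quad \mu=(U+|\ell|^2)^{1/2},\quad W=\min(\mu,S).
\end{gather*}
The number $\mu$ is always small. The letter $\beta$ stands for an arbitrarily small positive number. Except in the proof of Proposition \ref{pr:app}, constants in $\lesssim$ and $\simeq$ depend only on $d,p,N$, on $\beta$, and on the exponents and orders of differentiation displayed in Section \ref{s:gs} and Lemma \ref{le:int}. The same holds for $O(\cdot)$, except in statements on the behavior of a given solution or curve as $t\to+\infty$.

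\subsection{Ground state, spectral theory and Cauchy problem}\label{s:gs}
Write $Q(x)=q(|x|)$. It is classical that $q(r)$ and $-q'(r)$ are both of the form $\kappa r^{-\frac{d-1}2}e^{-r}(1+O(r^{-1}))$. By elliptic regularity, $|\partial^\alpha Q|+|\partial^\alpha Y|\lesssim Q$ for all $\alpha$. The kernel of $\cL$ is spanned by the $\partial_{x_j}Q$, and $-\nu^2$ is its only negative eigenvalue and is simple; see \cite{Kw,CGNT}. Hence
\begin{equation}\label{coer1}
\ip{\cL g}g\ge c\|g\|_{H^1}^2-C\ip gY^2-C|\ip g{\nabla Q}|^2 .
\end{equation}
We have $Q(x-y)\lesssim Q(y)(1+|x|)^{\frac{d-1}2}e^{|x|}$ and, for $|x|\le\sqrt r$,
\[
Q(x-r\mathbf e_1)=q(r)e^{x_1}\big(1+O((1+|x|^2)/r)\big).
\]
The first two $x_1$-derivatives of $Q(x-r\mathbf e_1)/q(r)$ also tend to $e^{x_1}$. Since $p>1$, integrating against $Q^p$ gives
\begin{equation}\label{omega}
\omega(r)=\kappa g_0r^{-\frac{d-1}2}e^{-r}(1+O(r^{-1})),\qquad -\omega'\sim\omega''\sim\omega\quad\text{as }r\to\infty .
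\end{equation}
Moreover $|\partial_z^\alpha U|\lesssim U$ for all $\alpha$.

We use the following standard facts.
\begin{itemize}
\item[(C1)] The Cauchy problem is locally well posed in $E$, with a time of existence that is uniform on bounded sets. If $d\ge2$, $|I|\le1$ and $2\le\varrho<\frac{2(d+1)}{d-2}$, then $\|u\|_{L^\varrho(I\times\R^d)}$ is bounded in terms of $\varrho$ and $\sup_I\|\vec u\|_E$. See \cite{GV1,GV2}.
\item[(C2)] If solutions $\vec u_n$ are bounded in $C(I,E)$, with $I$ compact, and $\vec u_n(t_0)$ converges weakly, then the solution $\vec u$ issued from the limit exists on $I$, and $\vec u_n(t)\rightharpoonup\vec u(t)$ for $t\in I$. See \cite[Lemma 10]{CMu}.
\item[(C3)] If $d\ge2$, $\mathsf q=\frac{2(d+1)}{d-1}$ and $(\partial_{tt}-\Delta+1)w=g_1+g_2$, then by \cite{St}
\[
\|\vec w\|_{L^\infty_tZ}+\|w\|_{L^{\mathsf q}_{t,x}}\lesssim\|\vec w(t_0)\|_Z+\|g_1\|_{L^1_tL^2_x}+\|g_2\|_{L^{\mathsf q'}_{t,x}} .
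\]
\end{itemize}
As usual, energy and momentum identities for solutions in $E$ are justified by regularization. We use the homotopy invariance of the Brouwer degree in the following form.
\begin{itemize}
\item[(D)] Let $I$ be a compact interval, $\mathcal D$ a relatively open subset of $I\times\R^n$, and $\Psi:\mathcal D\to\R^n$ a continuous map with compact zero set. If $\Psi(t_0,y)=y-y_0$ for some $(t_0,y_0)\in\mathcal D$, then $\Psi(t,\cdot)$ has a zero for every $t\in I$.
\end{itemize}

\subsection{Outline of the paper}
In Section \ref{s:dyn} we build an almost invariant manifold of any order and decompose solutions near it. Section \ref{s:ode} classifies the relevant orbits of the system induced on this manifold. In Section \ref{s:asym} we prove that each positive cluster follows one of these orbits up to a high power of $1/t$. Sections \ref{s:back} and \ref{s:comp} show that the solutions following a given orbit are in bijection with $\R^N$, and complete the proofs.

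\section{Dynamics of $N$ solitary waves}\label{s:dyn}
\subsection{Nonlinear interactions}
\begin{lemma}\label{le:int}
For any signs, any $j\ne k$ and any $a>0$,
\begin{gather}
Q_jQ_k\lesssim W^2,\qquad\int W^a\lesssim\mu^{a-\beta},\qquad |G|+|f'(R)-f'(Q_k)|Q_k\lesssim W^{1+s},\label{int1}\\
\iota_k\ip G{\nabla Q_k}=-c_1\nabla_{z_k}U_\iota+O(\mu^{2+s-\beta}),\label{int2}\\
H[(R,0)]=NH_0-c_1U_\iota+O(\mu^{2+s-\beta}).\label{int3}
\end{gather}
\end{lemma}
\begin{proof}
The asymptotics of $q$ give $Q_jQ_k\lesssim q(|z_j-z_k|)\lesssim\mu^2$, and $Q_jQ_k\le S^2$. Also $W^a\le\mu^{a-\beta}S^\beta$. This proves the first two bounds.

At a given point let $Q_i$ be the largest of the $Q_k$, and $S_i=S-Q_i$. Then $Q_iS_i\lesssim W^2$ and $S_i\lesssim W$. By Taylor's formula at $\iota_iQ_i$, the last expression in \eqref{int1} is $O(Q_i^sS_i)=O(W^{1+s})$. In the same way, distinguishing $k=i$ from $k\ne i$ in the first expression, both
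\[
\Big|G-f'(Q_k)\sum_{j\ne k}\iota_jQ_j\Big|Q_k\quad\text{and}\quad\Big|F(R)-\sum_jF(Q_j)-\sum_{j\ne l}\iota_j\iota_lQ_j^pQ_l\Big|
\]
are $O(Q_i^sS_i^2+Q_iS_i^{1+s})=O(W^{2+s})$. We conclude using
\[
\int Q_j\nabla(Q_k^p)=-c_1\nabla_{z_k}\omega(|z_j-z_k|),\qquad \ip{Q_j}{Q_k}_{H^1}=\int Q_j^pQ_k=c_1\omega(|z_j-z_k|).\qedhere
\]
\end{proof}

\subsection{Approximate solutions of arbitrary order}
Given a correction $\phi(x,\xi)$ and a force $\Gamma(\xi)\in\R^{Nd}$, define
\begin{equation}\label{defs}
\begin{gathered}
X=\ell\cdot\partial_z+\Gamma\cdot\partial_\ell,\qquad\Phi=R+\phi,\qquad\vec\Phi=(\Phi,X\Phi),\qquad\vec\phi=(\phi,X\phi),\\
\cE=X^2\Phi-\Delta\Phi+\Phi-f(\Phi).
\end{gathered}
\end{equation}
We also write $X(\xi)=(\ell,\Gamma(\xi))$. If $\dot\xi=X(\xi)$, then $\Phi(\xi(t))$ solves \eqref{nlkg} up to the error $\cE$.

\begin{proposition}\label{pr:app}
Let all the signs be $+1$ and let $M\ge5$ be an integer. There exist $\delta>0$ and smooth $\phi,\Gamma$, defined for $\mu<\delta$ and equivariant under isometries of $\R^d$ and permutations of the indices, such that $\Gamma'=\Gamma-\nabla U$ satisfies
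\begin{equation}\label{force}
|\Gamma'|+|\partial_z\Gamma'|+\mu|\partial_\ell\Gamma'|\le\mu^{2+\sigma}.
\end{equation}
Moreover, in the region $|\ell|^2<9U$, the function $\partial_\xi^2\vec\phi$ is bounded in $H^2\times H^2$, and
\begin{gather}
|\phi|+|\nabla\phi|+|\partial_\xi\phi|\le\mu^\sigma S,\label{point}\\
\|\vec\phi\|_{H^2\times H^2}+\|\partial_z\vec\phi\|_{H^2\times H^2}+\mu\|\partial_\ell\vec\phi\|_{H^2\times H^2}\le\mu^{1+\sigma},\label{sob}\\
\|\cE\|_{L^2}+\|\partial_\xi\cE\|_{L^2}\le\mu^M.\label{err}
\end{gather}
\end{proposition}
\begin{proof}
Here $R=S$. Constants in this proof may depend on $M$. Estimates are understood for $\mu<\delta$, and $\delta$ is decreased finitely many times.

\textbf{Step 1.} Classes of functions. For $a\in\R$, let $\cS^a$ be the set of smooth $g(x,\xi)$ such that, for all $\beta\in(0,1)$ and all multi-indices $\alpha$,
\begin{equation}\label{class}
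|\partial_{x,\xi}^\alpha g|\lesssim S^{1-\beta},\qquad|g|\lesssim\mu^a\min(\mu,S)^{1-\beta}.
\end{equation}
Define $\cS^a_k\subset\cS^a$ in the same way, with $Q_k$ in place of $S$. Let $\Sigma^a$ be the set of smooth $h(\xi)$ that are bounded together with all their derivatives and satisfy $|h|\lesssim\mu^{a-\beta}$ for all $\beta>0$. We call $a$ the order.

The operators $\partial_x$ and $\partial_z$ preserve these classes, and $\partial_\ell$ lowers the order by one. To see this, consider a box of radius $1$ in $x$ and $z$ and of radius $\mu/2$ in $\ell$. On it, $\mu$, $S$ and $Q_k$ vary by bounded factors. Rescale it to unit size and use
\[
|Dg(0)|\lesssim\|g\|_\infty+\|g\|_\infty^{1-1/n}\|D^ng\|_\infty^{1/n}
\]
with $n$ large. Any small negative power of $\mu$ is absorbed by changing $\beta$.

The following rules are consequences of \eqref{int1} and $|\partial^\alpha Q_k|\lesssim Q_k$:
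\begin{equation}\label{rules}
\begin{gathered}
\Sigma^b\cS^a\subset\cS^{a+b},\qquad\ip{\cS^a}{\nabla Q_k}\subset\Sigma^{a+1},\qquad S^{p-j}\cS^{a_1}\cdots\cS^{a_j}\subset\cS^{a_1+\dots+a_j},\\
(Q_k/S)\cS^a\subset\cS_k^a,\qquad(f'(S)-f'(Q_k))\cS^a_k\subset\cS^{a+s},\qquad G\in\cS^s .
\end{gathered}
\end{equation}
For the third one, use $S^{p-j}W^{j-j\beta}\le S^{p-1}W^{1-j\beta}$. For the fifth one, use
\[
|f'(S)-f'(Q_k)|Q_k^{1-\beta}\lesssim W^{(1+s)(1-\beta)}\le\mu^sW^{1-2\beta}.
\]

\textbf{Step 2.} Inversion around one wave. For $g\in\cS_k^a$, there is a unique pair $(\psi,h)\in H^2\times\R^d$ such that
\begin{equation}\label{inv}
(-\Delta+1-f'(Q_k))\psi-h\cdot\nabla Q_k=g,\qquad\ip\psi{\nabla Q_k}=0 .
\end{equation}
We claim that $h\in\Sigma^{a+1}$ and $\psi\in\cS_k^a$. Indeed $h=-\ip g{\nabla Q_k}/c_1$, and then $h\cdot\nabla Q_k\in\cS_k^a$.

Next, on the orthogonal complement of its kernel, $\cL^{-1}$ is bounded for the norm $\|Q^{-b}\cdot\|_{L^\infty}$ whenever $0<b<1$. This follows from the $L^2$ bound, local elliptic estimates, and the maximum principle outside a large ball, where $\cL Q^b\ge\frac12(1-b^2)Q^b$. Differentiating the equation gives the same bounds for $x$-derivatives, by induction. In the variable $x-z_k$ the operator does not depend on $\xi$, so $\xi$-derivatives commute with its inverse. Thus $\psi$ satisfies the first condition defining $\cS_k^a$. The second condition is equivalent to the family of bounds $|g|\lesssim\mu^{a+b'}Q_k^b$ for $b,b'>0$, $b+b'<1$, so it is preserved too.

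\textbf{Step 3.} Iteration. Fix an integer $j_0\ge M/\sigma$ and let $\mathcal T(\phi)=\sum_{j=2}^{j_0}\binom pjS^{p-j}\phi^j$. Replacing $f(S+\phi)$ by its Taylor polynomial turns $\cE$ into
\[
\cE_*=\sum_k\big[(\ell_k\cdot\nabla)^2Q_k-\Gamma_k\cdot\nabla Q_k\big]+X^2\phi+(-\Delta+1-f'(S))\phi-G-\mathcal T(\phi).
\]
For $\phi=0$ and $\Gamma=0$ we have $\cE_*\in\cS^s$. Suppose that $\phi\in\cS^s$, $\Gamma\in\Sigma^{1+s}$ and $\cE_*\in\cS^a$ with $a\ge s$. Let $(\psi_k,h_k)$ solve \eqref{inv} with $g=-(Q_k/S)\cE_*$, and let $\psi=\sum\psi_k$ and $\tilde X=X+h\cdot\partial_\ell$. The error associated with $(\phi+\psi,\Gamma+h)$ is
\[
-\sum_k(f'(S)-f'(Q_k))\psi_k-\big[\mathcal T(\phi+\psi)-\mathcal T(\phi)\big]+\tilde X^2\psi+(\tilde X^2-X^2)\phi .
\]
The operators $X$ and $\tilde X$ raise the order by $s$, and $\tilde X-X$ raises it by $a$. By \eqref{rules}, the new error belongs to $\cS^{a+s}$. After finitely many steps, $\cE_*\in\cS^{M+1}$. Each step is equivariant and keeps $\phi$ and $\Gamma$ even in $\ell$. By evenness and \eqref{class}, $|\partial_\ell\phi|\lesssim|\ell|S^{1-\beta}$.

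\textbf{Step 4.} The force. We pair $\cE_*$ with $\nabla Q_k$. By parity, $\ip{(\ell_k\cdot\nabla)^2Q_k}{\nabla Q_k}=0$. The terms of the first sum with index different from $k$ contribute $O(\mu^3)$. Moreover,
\[
|(-\Delta+1-f'(S))\nabla Q_k|\lesssim W^{1+s},\qquad Q_k|\mathcal T(\phi)|\lesssim\mu^{2s}W^{2-\beta}.
\]
With \eqref{int2} we obtain
\[
\Gamma_k=\nabla_{z_k}U+c_1^{-1}\ip{X^2\phi}{\nabla Q_k}+O(\mu^{2+s-\beta}).
\]
If $\Gamma\in\Sigma^b$ with $1\le b\le2$, then $X$ raises the order by $b-1$, and the middle term belongs to $\Sigma^{2b-1+s}$. Hence $\Gamma\in\Sigma^{\min(2,b+s)}$. By repeating this we reach $b=2$, and then $\Gamma-\nabla U\in\Sigma^{2+s}$. As $\sigma<s$, this gives \eqref{force} for $\delta$ small.

\textbf{Step 5.} Truncation. Let $\zeta$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$, and let $n=2M+2$. We replace $\phi$ by $\zeta(S/U^n)\phi$. The cutoff does not depend on $\ell$ and all its derivatives are bounded. So $\phi$ remains in $\cS^s$ and even in $\ell$, which yields \eqref{sob} and the bound on $\partial^2_\xi\vec\phi$.

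If $|\ell|^2<9U$, then $S\gtrsim\mu^{2n}$ on the support of the new $\phi$. The left side of \eqref{point} is therefore $O(\mu^sS^{1-\beta})=O(\mu^{s-2n\beta}S)$, and \eqref{point} follows.

The truncation changes $\cE_*$ only where $S\le2U^n$. There, the change and its derivatives are $O(S^{3/4})=O(\mu^{M+1}S^{1/2})$. Finally, by \eqref{point} and Taylor's formula for $(1+\phi/S)^p$, the difference $\cE-\cE_*$ and its first derivatives in $\xi$ are $O(\mu^{\sigma(j_0+1)}S^p)$. This proves \eqref{err}.
\end{proof}

\subsection{Decomposition around $N$ solitary waves}
We decompose solutions as
\begin{equation}\label{dec}
\vec u=\vec\Phi(\xi)+\vec\ve,\qquad\vec\ve=(\ve,\eta),\qquad\Omega(\partial_i\vec\Phi,\vec\ve)=0\quad(1\le i\le2Nd),
\end{equation}
where $\partial_i=\partial/\partial\xi_i$. We use \eqref{defs} in two settings.
\begin{itemize}
\item[(A)] The signs are arbitrary, $\phi=0$, $\Gamma=\nabla U_\iota$, and $\lambda=\|\vec\ve\|_E+\mu$.
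\item[(B)] The signs are $+1$, $(\phi,\Gamma)$ is given by Proposition \ref{pr:app}, $|\ell|^2<9U$, and $\lambda=\|\vec\ve\|_E+\mu^{(M-1)/2}$.
\end{itemize}
In this subsection $o(1)$ tends to $0$ uniformly as $\mu+\|\vec\ve\|_E\to0$. In setting (A),
\[
\cE=\sum_k\iota_k\big[(\ell_k\cdot\nabla)^2Q_k-\Gamma_k\cdot\nabla Q_k\big]-G .
\]
So Lemma \ref{le:int} and Proposition \ref{pr:app} give, in both settings,
\begin{gather}
\|\cE\|_{L^2}+\|\partial_z\cE\|_{L^2}=o(\lambda),\quad\|\partial_\ell\cE\|_{L^2}\lesssim\lambda,\quad\ip\cE{\partial_\xi\Phi}=o(\lambda^2),\label{both}\\
\partial_{z_k}\vec\Phi=(-\iota_k\nabla Q_k,0)+O(\mu),\qquad\partial_{\ell_k}\vec\Phi=(0,-\iota_k\nabla Q_k)+O(\mu^\sigma),\label{tan}\\
\|(f'(\Phi)-f'(Q_k))Q_k\|_{L^2}\lesssim\mu^{1+\sigma},\label{pot}
\end{gather}
where \eqref{tan} holds in $H^2\times H^2$. Let $\cL_\Phi=-\Delta+1-f'(\Phi)$. Since $f'(\Phi)-\sum f'(Q_k)$ is $o(1)$ in $L^\infty$, \eqref{coer1} and a slowly varying partition of unity give
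\begin{equation}\label{coer}
\ip{\cL_\Phi g}g\ge c\|g\|^2_{H^1}-C\sum_k\big(\ip g{Y_k}^2+|\ip g{\nabla Q_k}|^2\big).
\end{equation}

By \eqref{tan}, the matrix $\Omega(\partial_i\vec\Phi,\partial_j\vec\Phi)$ is $c_1$ times the standard symplectic matrix, up to $o(1)$. If $\vec u$ is close to $\vec\Phi(\xi_0)$, the inverse function theorem thus provides a locally unique $\xi$ satisfying \eqref{dec}, with
\begin{equation}\label{ift}
|\xi-\xi_0|\lesssim\max_i\big|\Omega(\partial_i\vec\Phi(\xi_0),\vec u-\vec\Phi(\xi_0))\big|.
\end{equation}
In setting (B) this requires the ball defined by \eqref{ift} to lie in $\{|\ell|^2<9U\}$. Along a solution, $\xi$ is $C^1$, because $\vec u$ is $C^1$ with values in $L^2\times H^{-1}$.

Write \eqref{nlkg} as $\partial_t\vec u=\cA(\vec u)$, so that $H'[\vec u]\vec h=\Omega(\cA(\vec u),\vec h)$ and
\begin{equation}\label{XPhi}
X\vec\Phi=\cA(\vec\Phi)+(0,\cE).
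\end{equation}
The linearization $\cA'\vec h=(h_2,-\cL_\Phi h_1)$ is antisymmetric for $\Omega$. For a curve $\xi(t)$, set $m=(m^z,m^\ell)=\dot\xi-X(\xi)$. Applying $\partial_i$ to \eqref{XPhi}, we find that for any $\vec h(t)$,
\begin{equation}\label{key}
\begin{split}
\frac d{dt}\Omega(\partial_i\vec\Phi,\vec h)={}&\Omega(\partial_i\vec\Phi,(\partial_t-\cA')\vec h)-\sum_j\partial_iX^j\,\Omega(\partial_j\vec\Phi,\vec h)\\
&-\ip{\partial_i\cE}{h_1}+\Omega(m\cdot\partial_\xi\partial_i\vec\Phi,\vec h).
\end{split}
\end{equation}

\begin{lemma}[Properties of the decomposition]\label{le:dec}
Let a solution satisfy \eqref{dec} on an interval, in either setting, with $\mu+\|\vec\ve\|_E$ small.
\begin{enumerate}
\item \emph{Equations of the parameters.} We have $|m|\lesssim\lambda^2$. There is a $C^1$ function $J(t)\in\R^{Nd}$ such that $|J|\lesssim\|\vec\ve\|_E^2$ and $c_1m^\ell-\dot J=o(\lambda^2)$.
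\item \emph{Exponential directions.} Let $a_k^\pm=\frac12\ip{\ve\pm\nu^{-1}\eta}{Y_k}$ and $|a|=|a^+|+|a^-|$. Then $\dot a^\pm=\pm\nu a^\pm+o(\lambda)$.
\item \emph{Energy.} For some $c,C>0$,
\[
c\|\vec\ve\|_E^2-C|a|^2-o(\lambda^2)\le H[\vec u]-H[\vec\Phi]\le C\|\vec\ve\|_E^2+o(\lambda^2).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
With $\cN=f(\Phi+\ve)-f(\Phi)-f'(\Phi)\ve$, the equation of $\vec\ve$ is
\begin{equation}\label{eqeps}
(\partial_t-\cA')\vec\ve=(0,\cN-\cE)-m\cdot\partial_\xi\vec\Phi .
\end{equation}
We first claim that
\begin{equation}\label{NL}
|g|\lesssim S\quad\Longrightarrow\quad\int|g||\cN|\lesssim(\|g\|_{L^\infty}^s+o(1))\lambda^2 .
\end{equation}
If $p\ge2$, or at points where $|\Phi|\ge S/2$, we have
\begin{equation}\label{NLp}
|\cN|\lesssim S^{s-1}\ve^2+\mathbf 1_{p>2}|\ve|^p,
\end{equation}
and it suffices to use $|g|S^{s-1}\lesssim|g|^s$. The set $\{|\Phi|<S/2\}$ is empty in setting (B). In setting (A), two of the $Q_k$ are comparable to $S$ on this set, so that $S\lesssim W$. For $p<2$ its contribution is at most $C\int W|\ve|^p\lesssim\mu^{1-\beta}\lambda^p=o(\lambda^2)$. This proves \eqref{NL}.

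Proof of (i). By \eqref{key} with $\vec h=\vec\ve$, and \eqref{eqeps},
\[
\sum_j\Omega(\partial_i\vec\Phi,\partial_j\vec\Phi)m_j=\ip{\partial_i\Phi}{\cN-\cE}-\ip{\partial_i\cE}\ve+o(|m|).
\]
From \eqref{point}, \eqref{both}, \eqref{tan} and \eqref{NL} we deduce that $|m|\lesssim\lambda^2$ and
\begin{equation}\label{mell}
c_1m^\ell_k=-\iota_k\ip{\nabla Q_k}\cN+o(\lambda^2).
\end{equation}
Let $\chi$ be smooth, with $\chi=1$ on $[0,\frac1{10}]$ and $\chi=0$ on $[\frac15,\infty)$. Set
\[
\chi_k=\chi\Big(\frac{|x-z_k|}{|\log U|}\Big),\qquad J_k=\int\chi_k\,\eta\nabla\ve .
\]
Then $|\partial_t\chi_k|+|\nabla\chi_k|=o(1)$. We have
\[
(f(\Phi+\ve)-f(\Phi))\nabla\ve=\nabla\big[F(\Phi+\ve)-F(\Phi)-f(\Phi)\ve\big]-\cN\nabla\Phi .
\]
We insert \eqref{eqeps} in $\dot J_k$ and integrate by parts. The terms containing $m$, $\cE$ or a derivative of $\chi_k$ are $o(\lambda^2)$, so that $\dot J_k=-\ip{\chi_k\nabla\Phi}\cN+o(\lambda^2)$. Since $\min|z_j-z_k|\sim|\log U|$, the function $g=\chi_k\nabla\Phi-\iota_k\nabla Q_k$ satisfies $|g|\lesssim S$ and $\|g\|_{L^\infty}=o(1)$. We conclude by \eqref{NL} and \eqref{mell}.

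Proof of (ii). Pair \eqref{eqeps} with $Y_k$, and use $\cL Y=-\nu^2Y$, \eqref{both}, \eqref{pot}, \eqref{NL}, (i) and $\dot z=o(1)$.

Proof of (iii). By \eqref{XPhi} and \eqref{dec}, $H'[\vec\Phi]\vec\ve=\ip\cE\ve=o(\lambda^2)$. Hence
\[
H[\vec u]-H[\vec\Phi]=\tfrac12\|\eta\|_{L^2}^2+\tfrac12\ip{\cL_\Phi\ve}\ve+o(\lambda^2).
\]
Now use \eqref{coer}, noting that $\ip\ve{\nabla Q_k}=o(\lambda)$ by \eqref{dec} and \eqref{tan}.
\end{proof}

We record some consequences. By (ii), for $t_1\le t\le\tau$,
\begin{equation}\label{duh}
|a(t)|\le e^{-\nu(t-t_1)}|a^-(t_1)|+e^{-\nu(\tau-t)}|a^+(\tau)|+\theta\int_{t_1}^\tau e^{-\nu|t-t'|}\lambda(t')\,dt',
\end{equation}
where $\theta>0$ tends to $0$ with $\sup_{[t_1,\tau]}\lambda$. In setting (A), \eqref{int3} gives $H[\vec\Phi]=NH_0+c_1(\frac12|\ell|^2-U_\iota)+o(\mu^2)$. In that setting, with $v=\ell-J/c_1$, we therefore have
\begin{gather}
c\|\vec\ve\|_E^2+c_1\big(\tfrac12|\ell|^2-U_\iota\big)\le H[\vec u]-NH_0+C|a|^2+o(\lambda^2),\label{enA}\\
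\dot z=v+O(\lambda^2),\qquad\dot v=\nabla U_\iota+o(\lambda^2).\label{odeA}
\end{gather}

\section{The Reduced System}\label{s:ode}
\subsection{A monotonicity formula}
Let $\rho(z)=\sum_{j<k}|z_j-z_k|$ and $\mathbf n_{jk}=\frac{z_j-z_k}{|z_j-z_k|}$. The gradient of $x\mapsto|x-z_l|$ is monotone, so
\[
(\nabla_{z_j}\rho-\nabla_{z_k}\rho)\cdot\mathbf n_{jk}=2+\sum_{l\ne j,k}(\mathbf n_{jl}-\mathbf n_{kl})\cdot\mathbf n_{jk}\ge2 .
\]
Together with \eqref{omega}, this shows that for $U$ small,
\begin{equation}\label{mor}
|\nabla\rho|\lesssim1,\qquad|\nabla^2\rho|\lesssim|\log U|^{-1},\qquad\nabla\rho\cdot\nabla U\le-U .
\end{equation}

\begin{lemma}\label{le:mono}
Let $U>0$ and $P$ be $C^1$ functions of $t\in[t_0,\tau]$ such that
\[
|\dot U|\lesssim U^{3/2},\qquad|P|\lesssim\sqrt U,\qquad-\dot P\gtrsim U.
\]
Assume either that $\tau<\infty$ and $P(\tau)\ge0$, or that the interval is $[t_0,\infty)$ and $U$ is bounded. Then $\int_t^\tau U\lesssim\sqrt{U(t)}$, and $U(t')\lesssim U(t)$ for $t'\ge t$. In the second case,
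\[
U(t)\simeq\big(t-t_0+U(t_0)^{-1/2}\big)^{-2}.
\]
\end{lemma}
\begin{proof}
In the second case $P$ is bounded, so $U$ is integrable. As $U$ is Lipschitz, $U\to0$ and $P\to0$. In both cases $I(t)=\int_t^\tau U\lesssim P(t)\lesssim\sqrt{U(t)}$. Since $|\frac d{dt}\sqrt U|\lesssim U$, we have $|\sqrt{U(t')}-\sqrt{U(t)}|\lesssim I(t)$ for $t'\ge t$, which gives the second bound. In the second case, letting $t'\to\infty$ yields $\sqrt U\simeq I$. Hence $\frac d{dt}I^{-1}\simeq1$.
\end{proof}

\subsection{Parabolic orbits}
From now on $K$ is a large integer, $M=2K+3$, and $\Gamma$ is given by Proposition \ref{pr:app}, unless we work in setting (A). The constants that $K$ has to exceed depend only on $d,p,N$, because \eqref{force}--\eqref{err} hold with constant $1$. The small parameters $\delta_1$ and $\delta_2$ below are chosen after $K$.

A \emph{parabolic orbit} is a solution of
\begin{equation}\label{ode}
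\dot z=\ell,\qquad\dot\ell=\Gamma(z,\ell)
\end{equation}
on some $[t_0,\infty)$ with values in $\mathcal O=\{U<\delta_1,\ |\ell|^2<4U\}$. Along any solution of \eqref{ode} in $\mathcal O$, by \eqref{force} and \eqref{mor},
\begin{equation}\label{odeP}
\frac d{dt}(\nabla\rho\cdot\ell)\le-\frac12U,\qquad\Big|\frac d{dt}\Big(\frac12|\ell|^2-U\Big)\Big|\lesssim U^{(3+\sigma)/2}.
\end{equation}

\begin{proposition}\label{pr:ode}
There is $\delta_2>0$ such that, if $U(z^0)\le\delta_2$, there is exactly one parabolic orbit on $[0,\infty)$ with $z(0)=z^0$. It satisfies $\mu\simeq\sqrt U\simeq(t+T)^{-1}$, where $T=U(z^0)^{-1/2}$.
\end{proposition}
\begin{proof}
The last assertion follows from \eqref{odeP} and Lemma \ref{le:mono}.

\textbf{Step 1.} Existence. Let $\mathcal D$ be the set of $(\tau,\ell^0)$, $\tau\ge0$, such that the solution starting from $(z^0,\ell^0)$ stays in $\mathcal O$ on $[0,\tau]$, and let $\Psi(\tau,\ell^0)=\ell(\tau)$. At a zero of $\Psi$, Lemma \ref{le:mono} applies on $[0,\tau]$ with $P=\nabla\rho\cdot\ell$. It gives $U\le C\delta_2\le\delta_1/2$. Moreover $\frac12|\ell|^2-U$ is negative at $\tau$, so
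\[
\tfrac12|\ell(t)|^2-U(t)\le C\int_t^\tau U^{(3+\sigma)/2}\le CU(t)^{1+\sigma/2},
\]
and $|\ell|^2\le3U$. These closed conditions are stronger than those defining $\mathcal O$, so the zero set is compact for bounded $\tau$. By (D), there is a zero for every $\tau$. A limit along a sequence $\tau\to\infty$ is a parabolic orbit.

\textbf{Step 2.} Uniqueness. Let $x=r\mathbf n$ and $\tilde x=\tilde r\tilde{\mathbf n}$, with $r,\tilde r$ large and $|\mathbf n|=|\tilde{\mathbf n}|=1$. Then
\[
(\omega'(r)\mathbf n-\omega'(\tilde r)\tilde{\mathbf n})\cdot(x-\tilde x)=(\omega'(r)-\omega'(\tilde r))(r-\tilde r)+(1-\mathbf n\cdot\tilde{\mathbf n})(\omega'(r)\tilde r+\omega'(\tilde r)r).
\]
The first term is nonnegative because $\omega''>0$. Since $2r\tilde r(1-\mathbf n\cdot\tilde{\mathbf n})\le|x-\tilde x|^2$, the second one is at least $-\frac12(|\omega'(r)|/r+|\omega'(\tilde r)|/\tilde r)|x-\tilde x|^2$.

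Let $\xi,\tilde\xi$ be two parabolic orbits starting from the positions $z^0$, and $y=z-\tilde z$. Summing over all pairs gives
\[
(\nabla U(z)-\nabla U(\tilde z))\cdot y\ge-\frac C{\log T}\frac{|y|^2}{(t+T)^2}.
\]
Also $|\Gamma'(\xi)-\Gamma'(\tilde\xi)|\lesssim(t+T)^{-2-\sigma}|y|+(t+T)^{-1-\sigma}|\dot y|$. This follows from \eqref{force}, by the mean value theorem if $|y|\le1$ and directly if $|y|\ge1$.

We have $y(0)=0$ and $|\dot y|\lesssim(t+T)^{-1}$. Hence $\dot y\in L^2$ and $y\cdot\dot y\to0$ at infinity. By Hardy's inequality,
\[
\int_0^\infty|\dot y|^2=-\int_0^\infty y\cdot\ddot y\le\frac C{\log T}\int_0^\infty\Big(\frac{|y|^2}{t^2}+|\dot y|^2\Big)\le\frac{5C}{\log T}\int_0^\infty|\dot y|^2 .
\]
For $T$ large this forces $y=0$.
\end{proof}

\begin{lemma}\label{le:shadow}
\begin{enumerate}
\item Let $\xi$ be a $C^1$ curve such that $U\simeq t^{-2}$, $|\ell|^2\le3U$ and $\dot\xi-X(\xi)=O(t^{-2K-2})$ for large $t$. Then some parabolic orbit $\bar\xi$ satisfies $\bar\xi-\xi=O(t^{-2K})$.
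\item Two parabolic orbits whose difference is $O(t^{-K})$ coincide.
\end{enumerate}
\end{lemma}
\begin{proof}
In terms of $y=(\bar z-z,t(\bar\ell-\ell))$, system \eqref{ode} for $\bar\xi$ reads $\dot y=V(t,y)$. By \eqref{force}, $|\partial_yV|\le C/t$ for $|y|\le1$ and $t$ large, with $C$ independent of $K$. In (i), $V(t,0)=O(t^{-2K-1})$. So for $t_1$ large, the map $y\mapsto-\int_t^\infty V(t',y(t'))dt'$ is a contraction of a ball for the norm $\sup_{t\ge t_1}t^{2K}|y(t)|$. Its fixed point gives a solution which lies in $\mathcal O$ for large $t$. In (ii), $V(t,0)=0$, so either $y=0$ or $|y|\ge ct^{-C}$ for large $t$. The latter contradicts $y=O(t^{1-K})$.
\end{proof}

\section{Asymptotics of an Arbitrary Cluster}\label{s:asym}
\subsection{First estimates and the signs}
Let $u$ be an $N$-cluster. Then $H[\vec u]=NH_0$, and for large $t$ it has a decomposition \eqref{dec} in setting (A), with $\lambda\to0$.

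\begin{lemma}\label{le:first}
For large $t$, we have $\lambda\simeq\sqrt U$ and $\frac12|\ell|^2\le U_\iota+o(U)$. If the cluster is positive, then $U\simeq t^{-2}$.
\end{lemma}
\begin{proof}
By \eqref{enA}, $\lambda\lesssim\sqrt U+|a|$. Take $t_1$ large. With $\theta$ as in \eqref{duh}, chosen independent of $\tau$, let
\[
b(t)=e^{-\nu(t-t_1)/2}|a^-(t_1)|+e^{-\nu(\tau-t)/2}|a^+(\tau)|+\theta\sqrt{U(t)} .
\]
Since $\dot U=o(U)$, we have $b(t')\le e^{\nu|t-t'|/2}b(t)$. So \eqref{duh} gives
\[
\sup_{[t_1,\tau]}|a|/b\le C+C\theta\sup_{[t_1,\tau]}|a|/b,
\]
that is, $|a|\lesssim b$. Let $\tau\to\infty$. As $U$ decays more slowly than any exponential, $\limsup|a|/\sqrt U\lesssim\theta$. Letting $t_1\to\infty$, we get $|a|=o(\sqrt U)$. The first two assertions now follow from \eqref{enA}. For a positive cluster, \eqref{odeA} and \eqref{mor} allow us to apply Lemma \ref{le:mono} with $P=\nabla\rho\cdot v$.
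\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sign} (i)]
If $N=2$ and the signs are opposite, then $U_\iota=-U$, which contradicts Lemma \ref{le:first}.

Let $d=1$ and $z_1<\dots<z_N$. Set $r_k=z_{k+1}-z_k$ and $P_k=v_1+\dots+v_k$. Then $U\sim\sum\omega(r_k)$, and by \eqref{odeA} and \eqref{omega},
\[
\dot P_k=\iota_k\iota_{k+1}\omega(r_k)+o(U)\quad(k<N),\qquad\dot P_N=o(U).
\]
Lemma \ref{le:mono} with $P=-\sum_{k<N}\iota_k\iota_{k+1}P_k$ gives $U\simeq t^{-2}$, so $r_k\ge2\log t-C$.

Suppose that $\iota_k\ne\iota_{k+1}$. Integrating from infinity, we get $P_k\ge-o(t^{-1})$ and $P_N=o(t^{-1})$. A second integration gives
\[
z_1+\dots+z_k\ge-o(\log t),\qquad z_{k+1}+\dots+z_N\le o(\log t).
\]
Hence $r_k\le o(\log t)$, a contradiction.
\end{proof}

\subsection{Energy estimates}
\begin{proposition}\label{pr:follow}
For every positive $N$-cluster $u$ there is a parabolic orbit $\bar\xi$ such that $\|\vec u(t)-\vec\Phi(\bar\xi(t))\|_E=O(t^{-K-1})$, where $\vec\Phi$ is given by Proposition \ref{pr:app}.
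\end{proposition}
\begin{proof}
Let $\xi_0(t)$ be the parameters in setting (A). By Lemma \ref{le:first} and \eqref{sob}, the right side of \eqref{ift} in setting (B) is $O(\mu^{1+\sigma})$. So for large $t$ the solution has a decomposition in setting (B), with
\[
U\simeq t^{-2},\qquad|\ell|^2\le3U,\qquad\lambda=\|\vec\ve\|_E+\mu^{K+1}\lesssim t^{-1}.
\]
We use this decomposition from now on. By \eqref{XPhi}, \eqref{err}, \eqref{tan} and $|m|\lesssim\lambda^2$,
\[
\frac d{dt}H[\vec\Phi]=\Omega\big(X\vec\Phi-(0,\cE),\,X\vec\Phi+m\cdot\partial_\xi\vec\Phi\big)=c_1\,\ell\cdot m^\ell+o(\mu\lambda^2).
\]
Let $\mathcal W=NH_0-H[\vec\Phi]+\ell\cdot J$, which tends to $0$. Since $|\dot\ell|\lesssim t^{-2}$, parts (i) and (iii) of Lemma \ref{le:dec} give
\[
\dot{\mathcal W}=o(t^{-1}\lambda^2),\qquad\lambda^2\lesssim|\mathcal W|+|a|^2+\mu^{2K+2}.
\]
Set $\Lambda(t)=\sup_{t'\ge t}t'\lambda(t')$, which is bounded. Integrating from infinity, $|\mathcal W|\le o(1)t^{-2}\Lambda(t)^2$. By \eqref{duh} with $t_1=t/2$ and $\tau\to\infty$,
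\[
|a(t)|\le e^{-\nu t/2}+o(1)t^{-1}\Lambda(t/2).
\]
Therefore $\Lambda(t)\le o(1)\Lambda(t/2)+O(t^{-K})$. For large $t$ the factor $o(1)$ is less than $2^{-K-1}$, and iteration gives $\Lambda=O(t^{-K})$. Thus $\lambda=O(t^{-K-1})$ and $m=O(t^{-2K-2})$. We conclude by Lemma \ref{le:shadow} (i) and \eqref{tan}.
\end{proof}

\section{Backward Uniform Estimates}\label{s:back}
Fix an orbit given by Proposition \ref{pr:ode}, and translate time so that it is defined on $[T,\infty)$. Then $\mu\simeq t^{-1}$. By decreasing $\delta_2$, we may take $T$ as large as we wish in terms of $K$. Write $\vec\Phi(t)=\vec\Phi(\xi(t))$. By Proposition \ref{pr:app},
\begin{equation}\label{along}
\|\cE\|_{L^2}+\|\partial_\xi\cE\|_{L^2}\le t^{-2K-2},\quad\Phi\simeq S,\quad|\partial_t\Phi|\lesssim t^{-1}S,\quad|\partial_tf'(\Phi)|\lesssim t^{-1}.
\end{equation}
We say that a solution is \emph{trapped} on $I\subset[T,\infty)$ if $\|\vec u(t)-\vec\Phi(t)\|_E\le t^{-K}$ for all $t\in I$. Differences will be estimated in $Z$, which requires no derivative of $f'$.

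\subsection{Coordinates}
Let $\Pi(t)$ be the $L^2$-orthogonal projection onto the span of all the $Y_k$ and $\partial_{x_j}Q_k$. By \eqref{coer}, for a suitable constant $C_0$, the operator $\cB(t)=\cL_\Phi+C_0\Pi$ is comparable to $1-\Delta$ as a quadratic form. By \eqref{along}, $\|\dot\cB\|_{L^2\to L^2}\lesssim t^{-1}$. Set
\[
|\vec h|_t^2=\ip{\cB(t)^{1/2}h_1}{h_1}+\ip{\cB(t)^{-1/2}h_2}{h_2}.
\]
The square root is operator monotone and inversion reverses the order. Hence
\begin{equation}\label{heinz}
|\vec h|_t\simeq\|\vec h\|_Z,\qquad|\vec h|_{t'}=(1+O(t^{-1}))|\vec h|_t\quad\text{for }t\le t'\le t+1 .
\end{equation}

Given $t$ and $\vec w\in Z$, let $b_i=\Omega(\partial_i\vec\Phi,\vec w)$ and $b=(b^z,b^\ell)$. Write $\vec w=\sum\gamma_i\partial_i\vec\Phi+\vec w^\perp$, where $\Omega(\partial_i\vec\Phi,\vec w^\perp)=0$ for all $i$; then $|\gamma|\lesssim|b|$. With $\vec w^\perp=(\ve,\eta)$, define
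\begin{gather*}
a_k^\pm=\tfrac12\ip{\ve\pm\nu^{-1}\eta}{Y_k},\qquad\vec\psi=((1-\Pi)\ve,(1-\Pi)\eta),\\
n=t|b^z|+|b^\ell|+|a^+|+|\vec\psi|_t .
\end{gather*}
The functions $Y_k$ and $c_1^{-1/2}\partial_{x_j}Q_k$ are orthonormal up to $O(t^{-1})$. By \eqref{tan}, $\ip\ve{\nabla Q_k}$ and $\ip\eta{\nabla Q_k}$ are $O(t^{-\sigma}\|\vec w^\perp\|_Z)$. Thus, in $Z$,
\begin{equation}\label{split}
\vec w^\perp=\sum_{k,\pm}a_k^\pm\vec Y_k^\pm+\vec\psi+O(t^{-\sigma}\|\vec w^\perp\|_Z),
\end{equation}
and consequently
\begin{equation}\label{norms}
\Big\|\vec w-\sum_ka_k^-\vec Y_k^-\Big\|_Z\lesssim n+t^{-\sigma}|a^-|,\qquad\|\vec w\|_Z\lesssim n+|a^-|\lesssim t\|\vec w\|_Z .
\end{equation}

\subsection{Estimates over one unit of time}
\begin{lemma}\label{le:step}
Let $T\le t\le t'\le t+1$, and let $u,\tilde u$ be trapped on $[t,t']$. Let either $\vec w=\vec u-\vec{\tilde u}$ and $\vartheta=0$, or $\vec w=\vec u-\vec\Phi$ and $\vartheta=1$. Then the coordinates of $\vec w$ satisfy
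\begin{align}
|a^-(t')-e^{-\nu(t'-t)}a^-(t)|&\le C\big(t^{-1}n(t)+t^{-1-\sigma}|a^-(t)|+\vartheta t^{-2K-1}\big),\label{I}\\
n(t)-n(t')&\le C\big(t^{-1}n(t)+t^{-1}|a^-(t)|+\vartheta t^{-2K-1}\big).\label{II}
\end{align}
\end{lemma}
\begin{proof}
\textbf{Step 1.} The linear flow. Suppose first that $\partial_t\vec w=\cA'\vec w$ and $\vartheta=0$. Since $f'(\Phi)$ is bounded, $\|\vec w\|_Z\lesssim D:=n(t)+|a^-(t)|$ on $[t,t']$. By \eqref{key} with $m=0$, \eqref{force} and \eqref{along},
\[
|\dot b^z|\lesssim t^{-2}|b^\ell|+t^{-3}D,\qquad|\dot b^\ell|\lesssim|b^z|+t^{-1}|b^\ell|+t^{-3}D .
\]
So the first two terms of $n$ vary by $O(t^{-1}D)$.

The $\xi$-derivative of \eqref{XPhi} shows that $(\partial_t-\cA')\vec w^\perp$ is a linear combination of the $\partial_i\vec\Phi$, up to $O(t^{-3}D)$ in $Z$. By \eqref{key} with $\vec h=\vec w^\perp$, this combination is itself $O(t^{-3}D)$. Hence
\[
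(\partial_t-\cA')\vec w^\perp=O(t^{-3}D).
\]
We have $\|\dot\Pi\|_{H^{-1}\to H^1}\lesssim t^{-1}$. By \eqref{pot}, the operator $(1-\Pi)\cL_\Phi\Pi$ is $O(t^{-1})$ on $L^2$, and so is $[\Pi,\cL_\Phi]$. Freezing $\cB$ at the initial time $t$, we obtain on $[t,t']$
\[
\dot{\vec\psi}=(\psi_2,-\cB(t)\psi_1)+O(t^{-1}D)\quad\text{in }Z.
\]
The frozen homogeneous flow preserves $|\cdot|_t$. By \eqref{heinz}, the last term of $n$ also varies by $O(t^{-1}D)$.

Finally, by \eqref{pot},
\[
\dot a_k^\pm=\pm\nu a_k^\pm-\tfrac12\ip{\ve\pm\nu^{-1}\eta}{\ell_k\cdot\nabla Y_k}+O(t^{-1-\sigma}D).
\]
We have $\ip{Y_k}{\nabla Y_k}=0$, and $\ip{Y_j}{\nabla Y_k}=O(t^{-1})$ for $j\neq k$. By \eqref{split}, the middle term is thus $O(t^{-1}\|\vec\psi\|_Z+t^{-1-\sigma}D)$, which is $O(t^{-1}n(t)+t^{-1-\sigma}D)$. This gives \eqref{I}, and also $|a^+(t')|\ge|a^+(t)|-Ct^{-1}D$. Estimate \eqref{II} follows.

\textbf{Step 2.} The nonlinear flow. In both cases of the statement,
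\[
\partial_{tt}w+\cL_\Phi w=Vw-\vartheta\cE,\qquad|V|\lesssim h^s+h^{p-1},
\]
where $h=|u-\Phi|+|\tilde u-\Phi|$. We split $V=V_1+V_2$, where $V_1$ is the restriction of $V$ to $\{h\le t^{-3/s}\}$. Then $|V_1|\lesssim t^{-3}$. If $d=1$, then $V_2=0$ by the Sobolev embedding, for $K$ large.

If $d\ge2$, let $\alpha=\max(p-1,\frac4{d+1})$ and $\varrho=\frac{(d+1)\alpha}2$. Then $|V_2|\lesssim t^{3\alpha/s}h^\alpha$, and $2\le\varrho<\frac{2(d+1)}{d-2}$ by \eqref{range}. On $[t,t']\times\R^d$ we have $\|h\|_{L^2}\lesssim t^{-K}$, and by (C1), $h$ is bounded in a Lebesgue space with exponent larger than $\varrho$. Interpolation gives $\|h\|_{L^\varrho}\lesssim t^{-cK}$ with $c=c(d,p)>0$. So for $K$ large, $\|V_2\|_{L^{(d+1)/2}}\lesssim t^{-3}$.

By Gronwall's lemma, (C3) remains true on $[t,t']$ with $\cL_\Phi$ in place of $1-\Delta$. Moreover $\frac1{\mathsf q'}=\frac1{\mathsf q}+\frac2{d+1}$, and $w\in L^{\mathsf q}_{t,x}$ by the Sobolev embedding. We apply (C3), or the energy estimate in $Z$ if $d=1$, first to $w$ and then to $w-w_{\rm lin}$. Here $w_{\rm lin}$ is the solution of the linear equation of Step 1 with the same data at time $t$. This gives
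\[
\|\vec w(t')-\vec w_{\rm lin}(t')\|_Z\lesssim t^{-3}\|\vec w(t)\|_Z+\vartheta t^{-2K-2}.
\]
We conclude by Step 1 and \eqref{norms}.
\end{proof}

\subsection{Closing the estimates}
\begin{proposition}\label{pr:back}
Let $u$ be trapped on $[t_1,\tau]$, and let $\vec w=\vec u-\vec\Phi$ satisfy $n(\tau)=0$ and $|a^-(t_1)|\le t_1^{-K-1}$. Then, on $[t_1,\tau]$,
\begin{equation}\label{unif}
n\lesssim t^{-K-1},\qquad|a^-|\le e^{-\nu(t-t_1)}|a^-(t_1)|+Ct^{-K-2},\qquad\|\vec w\|_E\le\tfrac12t^{-K}.
\end{equation}
\end{proposition}
\begin{proof}
Let $D=\sup_{[t_1,\tau]}t^{K+1}(n+|a^-|)$. Summing \eqref{II} from $t$ to $\tau$ gives, for $T\ge K$,
\[
n(t)\lesssim(D+1)\sum_{j\ge0}(t+j)^{-K-2}\lesssim\frac{D+1}K\,t^{-K-1}.
\]
We may assume that $t^{K+2}e^{-\nu t/2}$ decreases on $[T,\infty)$. Iterating \eqref{I} from $t_1$ to $t$ then gives
\[
|a^-(t)|\le e^{-\nu(t-t_1)}|a^-(t_1)|+C(D+1)t^{-K-2}.
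\]
Hence $D\le1+C(D+1)/K$, so that $D\le2$. This proves the first two bounds, and $\|w\|_{L^2}\lesssim t^{-K-1}$.

To recover the energy norm, consider
\[
\mathcal F=\tfrac12\|\vec w\|_E^2-\int\big[F(\Phi+w)-F(\Phi)-f(\Phi)w\big]=H[\vec u]-H[\vec\Phi]-H'[\vec\Phi]\vec w .
\]
By conservation of energy, \eqref{along} and \eqref{NLp},
\[
\dot{\mathcal F}=-\ip{\partial_t\Phi}{f(\Phi+w)-f(\Phi)-f'(\Phi)w}-\ip\cE{\partial_tw}=O(t^{-2K-1}).
\]
Since $n(\tau)=0$, both components of $\vec w(\tau)$ lie in the range of $\Pi$. So $\|\vec w(\tau)\|_E\lesssim\|\vec w(\tau)\|_Z\lesssim\tau^{-K-1}$, and $|\mathcal F(t)|\lesssim K^{-1}t^{-2K}$. Therefore
\[
\|\vec w\|_E^2\lesssim|\mathcal F|+\|w\|_{L^2}^2+\|w\|_{H^1}^{p+1}\lesssim\big(K^{-1}+t^{-2}+t^{-(p-1)K}\big)t^{-2K},
\]
which gives the last bound for $K$ and $T$ large.
\end{proof}

\section{Compactness Argument and Classification}\label{s:comp}
\subsection{The solutions that follow a given orbit}
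We keep the setting of Section \ref{s:back}.

\begin{lemma}\label{le:exist}
Let $t_1\ge T$ and $\alpha\in\R^N$ with $|\alpha|\le1$. There is a solution $u$ on $[t_1,\infty)$ such that $\vec w=\vec u-\vec\Phi$ satisfies $a^-(t_1)=t_1^{-K-1}\alpha$, and \eqref{unif} for all $t\ge t_1$.
\end{lemma}
\begin{proof}
Fix $\tau>t_1$. At time $\tau$, the space $\{n=0\}$ is defined by $2Nd+N$ linear conditions inside $(\operatorname{Ran}\Pi)^2$, which has dimension $2N(d+1)$. By \eqref{norms}, $a^-$ is injective on this space. So it is an isomorphism onto $\R^N$; denote its inverse by $y\mapsto\vec w_y$.

Let $u^y$ be the solution with $\vec u^{\,y}(\tau)=\vec\Phi(\tau)+\vec w_y$. Let $\mathcal D$ be the set of $(t,y)\in[t_1,\tau]\times\R^N$ such that $u^y$ exists and is trapped on $[t,\tau]$, with strict inequality. Let $\Psi(t,y)=a^-(t)-t^{-K-1}\alpha$, where $a^-$ refers to $\vec u^{\,y}-\vec\Phi$. By (C1), $\mathcal D$ is relatively open and $\Psi$ is continuous. By Proposition \ref{pr:back} and (C1), the zero set of $\Psi$ is compact. Moreover $\Psi(\tau,y)=y-\tau^{-K-1}\alpha$, and $(\tau,\tau^{-K-1}\alpha)\in\mathcal D$.

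By (D), $\Psi(t_1,\cdot)$ has a zero, and the corresponding solution satisfies \eqref{unif} on $[t_1,\tau]$. Let $\tau\to\infty$ along a sequence for which the data at $t_1$ converge weakly, and apply (C2). The value of $a^-(t_1)$ and the bounds \eqref{unif} pass to weak limits.
\end{proof}

\begin{lemma}\label{le:diff}
Let $u,\tilde u$ be trapped on $[t_1,\infty)$, and let $n,a^-$ be the coordinates of $\vec w=\vec u-\vec{\tilde u}$. Then $A=A(u,\tilde u)=\lim_{t\to\infty}e^{\nu t}a^-(t)$ exists, and for $t\ge t_1$,
\begin{equation}\label{Alim}
|A-e^{\nu t}a^-(t)|\lesssim t^{-\sigma}|e^{\nu t}a^-(t)|,\qquad\Big\|e^{\nu t}\vec w(t)-\sum_kA_k\vec Y_k^-\Big\|_Z\lesssim t^{-\sigma}|A| .
\end{equation}
In particular, $A=0$ if and only if $u=\tilde u$.
\end{lemma}
\begin{proof}
Suppose that $n(t)>|a^-(t)|$ at some time. By Lemma \ref{le:step},
\[
n(t+1)\ge(1-2C/t)\,n(t)>(e^{-\nu}+2C/t)\,n(t)\ge|a^-(t+1)| .
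\]
By induction, $n(t+j)\ge c(t+j)^{-3C}$ for all $j\ge0$ and some $c>0$. For $K$ large this contradicts $n\lesssim t^{1-K}$, which holds by \eqref{norms}. Hence $n\le|a^-|$ on $[t_1,\infty)$.

Now \eqref{I} gives $|a^-(t+1)|\le e^{-\nu/2}|a^-(t)|$, and summing \eqref{II} gives $n\lesssim t^{-1}|a^-|$. Inserting this in \eqref{I},
\[
|e^{\nu t'}a^-(t')-e^{\nu t}a^-(t)|\lesssim t^{-1-\sigma}|e^{\nu t}a^-(t)|\quad\text{for }t\le t'\le t+1 .
\]
Since $t^{-1-\sigma}$ is summable, the limit exists and the first estimate holds. The second one follows from \eqref{norms}.
\end{proof}

Let $u^*$ be the solution given by Lemma \ref{le:exist} for $t_1=T$ and $\alpha=0$. By Lemma \ref{le:diff} it is unique, so it does not depend on the numbering of the waves.

\begin{proposition}\label{pr:bij}
The map $u\mapsto A(u,u^*)$ is a bijection from the set of solutions that are trapped for all large $t$ onto $\R^N$.
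\end{proposition}
\begin{proof}
We have $A(u,u^*)-A(\tilde u,u^*)=A(u,\tilde u)$, so the map is injective by Lemma \ref{le:diff}.

By \eqref{unif}, the coordinate $a^-$ of $\vec u^*-\vec\Phi$ is $O(t^{-K-2})$. Let $t_1$ be large, and let $y\in\R^N$ satisfy $|y|\le\frac12e^{\nu t_1}t_1^{-K-1}$. Lemma \ref{le:exist} provides a solution $u^y$, trapped on $[t_1,\infty)$, such that the coordinate $a^-(t_1)$ of $\vec u^{\,y}-\vec u^*$ equals $e^{-\nu t_1}y$. By \eqref{Alim}, the map $y\mapsto A(u^y,u^*)-y$ vanishes at $0$ and has Lipschitz constant at most $Ct_1^{-\sigma}\le\frac12$. By the contraction principle, the range of $y\mapsto A(u^y,u^*)$ contains the ball of radius $\frac14e^{\nu t_1}t_1^{-K-1}$ centered at $0$. This radius tends to infinity with $t_1$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:N} and \ref{th:two}}
\begin{proof}[Proof of Theorem \ref{th:N}]
Choose $L$ so large that $U(z^0)\le\delta_2$ for all admissible $z^0$. Let $(z,\ell)$ be the orbit on $[0,\infty)$ given by Proposition \ref{pr:ode}. We set $u_{z^0,A}(t)=u(t+T)$, where $u$ is the solution of Proposition \ref{pr:bij} with $A(u,u^*)=e^{\nu T}A$. Since $\|\vec\Phi-(S,0)\|_E\lesssim\mu$, these solutions are positive clusters and (i) holds. Part (ii) follows from \eqref{Alim}.

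Let $u$ be any positive cluster, and $\bar\xi$ the orbit given by Proposition \ref{pr:follow}. For large $t_0$, the configuration $z^0=\bar z(t_0)$ is admissible, and $\bar\xi(t_0+\cdot)$ is the orbit attached to it, by uniqueness. The decay $O(t^{-K-1})$ implies that $u(t_0-T+\cdot)$ is trapped for large $t$. By Proposition \ref{pr:bij}, $u(t_0+\cdot)=u_{z^0,A}$ for some $A$.

Finally, suppose that $u_{z^0,A}=u_{\tilde z^0,\tilde A}$. The two orbits satisfy $\|\vec\Phi(\xi)-\vec\Phi(\tilde\xi)\|_E=O(t^{-K})$. Hence $\xi-\tilde\xi\to0$ after a permutation of the indices, which is independent of $t$ by continuity. Then \eqref{tan} gives $\xi-\tilde\xi=O(t^{-K})$. By Lemma \ref{le:shadow} (ii), $\xi=\tilde\xi$. So $z^0=\tilde z^0$, and $A=\tilde A$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Take $z^0=(\frac L2\mathbf e_1,-\frac L2\mathbf e_1)$ and $u_A=u_{z^0,A}$. By equivariance and uniqueness, the orbit has the symmetries of $z^0$. Thus $z_1=-z_2=\frac12r\mathbf e_1$, with $r\to\infty$. Integrating the second estimate of \eqref{odeP} from infinity,
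\[
\tfrac14\dot r^2=\omega(r)+O(t^{-2-\sigma})=\omega(r)(1+O(t^{-\sigma})).
\]
So $\dot r>0$ for large $t$. By \eqref{omega} and $r\sim2\log t$,
\[
\frac d{dt}\big(r^{\frac{d-1}4}e^{r/2}\big)=\sqrt{\kappa g_0}+O(1/\log t).
\]
Integrating and taking logarithms, we get $r+\frac{d-1}2\log r=2\log t+\log(\kappa g_0)+O(1/\log t)$, which implies \eqref{rlaw}. This proves (i), and (ii) is contained in Theorem \ref{th:N}.

Let $u$ be a $2$-cluster. By Theorem \ref{th:sign} (i), we may assume that it is positive. Let $\bar\xi$ be the orbit given by Proposition \ref{pr:follow}. For large $t_0$ there is $t_1\ge0$ such that $|\bar z_1(t_0)-\bar z_2(t_0)|=r(t_1)$. After a time translation and an isometry applied to $u$, we have $\bar z(t_1)=z(t_1)$. By Proposition \ref{pr:ode} the two orbits coincide for $t\ge t_1$, and by Proposition \ref{pr:bij}, $u$ is one of the $u_A$.
\end{proof}

\subsection{A cluster with both signs}
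\begin{proof}[Proof of Theorem \ref{th:sign} (ii)]
Let $\mathbf n_1,\dots,\mathbf n_{N-1}$ be the vertices of a regular polygon inscribed in a unit circle centered at $0$. Let $\iota=(1,\dots,1,-1)$. We work in setting (A), with solutions invariant under the isometries of $\R^d$ that preserve the polygon. By local uniqueness in \eqref{dec}, the parameters keep the form
\[
z_k=r\mathbf n_k\quad(k<N),\qquad z_N=0,\qquad a_1^\pm=\dots=a_{N-1}^\pm,
\]
and we regard $a^\pm$ as elements of $\R^2$. As $N\ge8$, the side $2\sin\frac\pi{N-1}$ of the polygon is less than $1$. Hence, as $r\to\infty$,
\begin{equation}\label{poly}
U_\iota\sim U,\qquad\sum_{k<N}\mathbf n_k\cdot\nabla_{z_k}U_\iota=\frac{dU_\iota}{dr}\le-cU .
\end{equation}

Given a large radius $r^*$ and $y\in\R^2$, let $w$ be the linear combination of the $Y_k$ and $\partial_{x_j}Q_k$ such that $\ip w{\nabla Q_k}=0$ for all $k$ and $(\ip w{Y_k})_k=y$. Consider the solution with $\vec u(0)=(R+w,-\nu w)$. At time $0$ it has $r=r^*$, $\ell=0$, $a^+=0$ and $a^-=y$.

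We choose, in this order, $C_1$ large, $\delta_3$ small and $r^0$ large. Let $\mathcal D$ be the set of $(\tau,r^*,y)$, $\tau\ge0$, such that the solution has a decomposition on $[-\tau,0]$ with $U<\delta_3$ and $\lambda<C_1\sqrt U$. Let
\[
\Psi(\tau,r^*,y)=\big(r(-\tau)-r^0,\ a^-(-\tau)\big).
\]
Consider a zero of $\Psi$. Below, $o(1)$ tends to $0$ with $\delta_3$. By \eqref{duh} and $\dot U=o(U)$, we have $|a|=o(\sqrt U)$ on $[-\tau,0]$. In particular $\|\vec\ve(0)\|_E=o(\sqrt{U(0)})$. By Lemma \ref{le:dec} (iii), \eqref{int3} and \eqref{poly},
\[
H[\vec u]=NH_0-(c_1+o(1))U(0)<NH_0 .
\]
Then \eqref{enA} gives $\lambda\le C\sqrt U$ with $C$ independent of $C_1$, and we take $C_1=2C$.

Let $P=U+\sum_{k<N}\mathbf n_k\cdot v_k$. By \eqref{odeA} and \eqref{poly}, $-\dot P\gtrsim U$. Also $P(0)\ge0$, because $|v(0)|\lesssim\|\vec\ve(0)\|_E^2=o(U(0))$. Lemma \ref{le:mono} yields $U\le CU(-\tau)\le\delta_3/2$ and $\int_{-\tau}^0U\lesssim1$. Both inequalities defining $\mathcal D$ are thus strictly improved, and $|r^*-r^0|\lesssim\tau$. So the zero set of $\Psi$ is compact for bounded $\tau$. Since $\Psi(0,r^*,y)=(r^*-r^0,y)$, (D) provides a zero for each $\tau$.

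Translate these solutions in time to $[0,\tau]$ and let $\tau\to\infty$. The radii are uniformly Lipschitz and equal $r^0$ at time $0$. By Ascoli's theorem and (C2), a subsequence converges to a solution on $[0,\infty)$ and a Lipschitz radius $r(t)$, such that $\|\vec u-(R,0)\|_E\lesssim\sqrt U$ and $\int_0^\infty U<\infty$. Since $U$ is Lipschitz in time, $U\to0$. The limit is therefore an $N$-cluster with signs $\iota$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} S. Aryan, \emph{Existence of two-solitary waves with logarithmic distance for the nonlinear Klein-Gordon equation}, arXiv:2010.04852.
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007/08).
\bibitem{CJ} G. Chen and J. Jendrej, \emph{Asymptotic stability and classification of multi-solitons for Klein-Gordon equations}, arXiv:2301.10279.
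\bibitem{Co} V. Combet, \emph{Multi-soliton solutions for the supercritical gKdV equations}, Comm. Partial Differential Equations 36 (2011).
\bibitem{CMa} R. C\^ote and Y. Martel, \emph{Multi-travelling waves for the nonlinear Klein-Gordon equation}, Trans. Amer. Math. Soc. 370 (2018), 7461--7487; corrigendum, 375 (2022), 3755--3757.
\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, \emph{Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations}, Rev. Mat. Iberoam. 27 (2011).
\bibitem{CMYZ} R. C\^ote, Y. Martel, X. Yuan and L. Zhao, \emph{Description and classification of 2-solitary waves for nonlinear damped Klein-Gordon equations}, arXiv:1908.09527.
\bibitem{CMu} R. C\^ote and C. Mu\~noz, \emph{Multi-solitons for nonlinear Klein-Gordon equations}, Forum Math. Sigma 2 (2014).
\bibitem{Fr} X. Friederich, \emph{On existence and uniqueness of asymptotic $N$-soliton-like solutions of the nonlinear Klein-Gordon equation}, arXiv:2106.01106.
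\bibitem{GV1} J. Ginibre and G. Velo, \emph{The global Cauchy problem for the non linear Klein-Gordon equation}, Math. Z. 189 (1985).
\bibitem{GV2} J. Ginibre and G. Velo, \emph{The global Cauchy problem for the non linear Klein-Gordon equation II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 15--35.
\bibitem{Je} J. Jendrej, \emph{Dynamics of strongly interacting unstable two-solitons for generalized Korteweg-de Vries equations}, arXiv:1802.06294.
\bibitem{JKL} J. Jendrej, M. Kowalczyk and A. Lawrie, \emph{Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line}, Duke Math. J. 171 (2022).
\bibitem{JL} J. Jendrej and A. Lawrie, \emph{Classification of kink clusters for scalar fields in dimension $1+1$}, arXiv:2412.16274.
\bibitem{KMR} J. Krieger, Y. Martel and P. Rapha\"el, \emph{Two-soliton solutions to the three-dimensional gravitational Hartree equation}, Comm. Pure Appl. Math. 62 (2009).
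\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989).
\bibitem{Ng} T. V. Nguyen, \emph{Strongly interacting multi-solitons with logarithmic relative distance for the gKdV equation}, Nonlinearity 30 (2017), 4614--4648; \emph{Existence of multi-solitary waves with logarithmic relative distances for the NLS equation}, C. R. Math. Acad. Sci. Paris 357 (2019).
\bibitem{St} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977).
\end{thebibliography}
\end{document}
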